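\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts,euscript,enumitem}

\numberwithin{equation}{section}
\newtheorem{trm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\eF}{{\EuScript{AF}}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\out}{\operatorname{out}}
\newcommand{\inn}{\operatorname{in}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Juggling patterns of arbitrary height]
{Juggling patterns of arbitrary height and the dimension of cyclic quiver Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $U_m$ be the direct sum of the $n$ indecomposable nilpotent representations of length $m$ of the cyclic quiver on $n$ vertices. Feigin, Lanini and P\"utz showed that the quiver Grassmannian ${\rm Gr}_{(q,\dots,q)}(U_m)$ is equidimensional, of known dimension, when $n$ divides $m$ and $m/n$ divides $q$. We compute its dimension for all $n$, $m$ and $q$, and determine exactly when it is equidimensional. Besides the special fibers of local models there is a second equidimensional series, with $m\equiv-1 \pmod n$, whose irreducible components are counted by multiples of the Narayana numbers.
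\end{abstract}

\maketitle

\section{Introduction}
The quiver Grassmannian ${\rm Gr}_{\bf e}(M)$ parameterizes the subrepresentations of dimension vector ${\bf e}$ in a quiver representation $M$. For cyclic quivers these varieties are related to affine Schubert varieties, to local models of Shimura varieties and to positroids \cite{Pue20,FLP21,FLP23,FLP23b}. They are usually reducible, and their dimension is hard to read off from $M$ and ${\bf e}$. In this paper we find it for the family which corresponds to periodic juggling patterns of bounded height.

Let $\Delta_n$ be the equioriented cycle with vertex set $\bZ/n\bZ$. The representation $U_m$ has over the vertex $i$ a space with basis $v^{(i)}_1,\dots,v^{(i)}_m$. The arrows send $v^{(i)}_j$ to $v^{(i+1)}_{j+1}$ for $j<m$, and $v^{(i)}_m$ to zero. For $0\le q\le m$ we put
\[
Y(n,m,q):={\rm Gr}_{(q,\dots,q)}(U_m),
\]
with its reduced structure. The varieties $X(k,n,\omega)$ of Feigin, Lanini and P\"utz are the varieties $Y(n,\omega n,\omega k)$. By \cite[Theorem~1]{FLP23}, which builds on \cite{Pue20}, they have $\binom nk$ irreducible components, all of dimension $\omega k(n-k)$. It is remarked in \cite[Section~2.4]{FLP23} that the argument requires $n$ to divide $m$ and $m/n$ to divide $q$, and that no dimension formula is available otherwise. The second condition can be removed by the work of Haines and Ng\^o \cite{HN02} on admissible sets for $GL_n$. The first one is more serious: without it the link with admissible sets is lost.

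We remove both conditions. In the statements below we write
\[
a:=\min(q,m-q),\qquad b:=\max(q,m-q),
\]
and assume $a\ge1$, since otherwise $Y(n,m,q)$ is a point.

\begin{trm}\label{trm:1}
\begin{enumerate}[label=(\roman*)]
\item Let $n\le m$ and write $m=pn+c$ with $0\le c<n$. Consider the list formed by $p-1$ copies of the sequence $1,3,5,\dots$ and one copy of the sequence
\[
1,\ 2,\ \dots,\ c+1,\ c+3,\ c+5,\ \dots
\]
Then $\dim Y(n,m,q)=an-E$, where $E$ is the sum of the $a$ smallest terms of the list.
\item Let $n>m$ and put $g(s):=\sum_{i=0}^{s-1}\min(i,a,m-i)$. Then $\dim Y(n,m,q)$ is the maximum of $g(s_1)+\dots+g(s_r)$ over all partitions $n=s_1+\dots+s_r$ with parts at most $m$. Equivalently,
\[
\dim Y(n,m,q)=\max_{r\ge1}\ \min_{0\le\gamma\le a}\Big(\gamma n+r(a-\gamma)(b-\gamma)-r\tbinom{\gamma+1}{2}\Big),
\]
where $r$ and $\gamma$ are integers.
\end{enumerate}
\end{trm}

For $c=0$ and $a=kp$ we have $E=pk^2$, and we recover the dimension $pk(n-k)=nq(m-q)/m$. In general the last expression is not even asymptotically correct. For $m=2q$ it equals $nq/2$, while by part (ii) the limit of $\dim Y(n,2q,q)/n$ as $n\to\infty$ is $\max_s g(s)/s$, which is asymptotic to $(2-\sqrt2)\,q$ for large $q$.

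The irreducible components of $Y(n,m,q)$ are affine Schubert varieties for all values of the parameters (Proposition~\ref{prop:flags}), so the statements of \cite[Theorem~1]{FLP23} on their singularities remain true. Equidimensionality does not, and we determine its exact range.

\begin{trm}\label{trm:2}
Write $m=pn+c$ with $p\ge0$ and $0\le c<n$, and put $d:=n-1-c$. The variety $Y(n,m,q)$ is equidimensional if and only if one of the following holds:
\begin{enumerate}[label=(\roman*)]
\item $c=0$ or $d=0$;
\item $a\le p$;
\item $a\le 2p$ and $2d<n$;
\item $a=2p+1$ and $3d<n$;
\item $a=1$, and either $n=2m+1$ or $(n,m)=(7,2)$.
\end{enumerate}
In particular, for $a\ge2p+2$ it is equidimensional if and only if $n$ divides $m$ or $m+1$.
\end{trm}

Thus, contrary to the remark in \cite{FLP23} mentioned above, equidimensionality is not confined to the case $n\mid m$. The new series $n\mid m+1$ has the following description.

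\begin{trm}\label{trm:3}
Let $m=\omega n-1$ and $q=k\omega+j$ with $0\le j<\omega$. Then $Y(n,m,q)$ is equidimensional of dimension
\[
\frac{q(m-q)-j(\omega-1-j)}{\omega}.
\]
It has $\frac{N}{n}\binom nk\binom n{k+1}$ irreducible components, where $N=1$ if $\omega=1$, and for $\omega>1$
\[
N=\begin{cases}k+1,& j=0,\\ n,& 0<j<\omega-1,\\ n-k,& j=\omega-1.\end{cases}
\]
\end{trm}

We work with the description of affine permutations by juggling patterns \cite{BEGW94,ER96,KLS13}, in which the length counts nested pairs of throws. The main difficulty is the upper bound in Theorem~\ref{trm:1}. We obtain it by repeatedly removing the throws selected by a periodic orbit of a greedy map on the circle. Maps of this kind are familiar from the homological theory of Nakayama algebras \cite{Gus85,Rin13}. The rotation number of the greedy map is monotone under the removal, and this is what produces the integer $r$ in part (ii).

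One question remains open here. For $n\mid m$ the whole variety $Y(n,m,q)$ is Cohen--Macaulay (see \cite{HSY26} and the references there). We do not know whether this is also true for $n\mid m+1$.

Section~\ref{sec:geometry} translates the problem into the language of juggling patterns. Section~\ref{sec:removal} contains the inequalities coming from the greedy map. Theorem~\ref{trm:1} is proved in Section~\ref{sec:dimension}, Theorem~\ref{trm:3} in Section~\ref{sec:series} and Theorem~\ref{trm:2} in Section~\ref{sec:equidim}.

\section{Geometric properties}\label{sec:geometry}
In this section and the next one, $a$ and $b$ are arbitrary nonnegative integers.

\subsection{Affine permutations}
An \emph{affine permutation} of period $n$ with $a$ balls is a bijection $f:\bZ\to\bZ$ such that $f(i+n)=f(i)+n$ and $\sum_{i=1}^n(f(i)-i)=an$. Its length $\ell(f)$ is the number of pairs $i<j$ with $f(i)>f(j)$, counted up to translation by $n$.

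We use two standard facts \cite[Section~8.3]{BB05}. The Bruhat order is generated by the relations $f<f'$, where $f'$ is obtained by exchanging the values at $i+tn$ and $j+tn$ for all $t\in\bZ$, for a pair $i<j$ with $i\not\equiv j\pmod n$ and $f(i)<f(j)$. The length is given by Shi's formula
\[
\ell(f)=\sum_{1\le i<j\le n}\Big|\Big\lfloor\frac{f(j)-f(i)}n\Big\rfloor\Big|.
\]

\begin{dfn}
A \emph{pattern} is an affine permutation with $f(i)\ge i$ for all $i$. We denote by $\cB(n,a,b)$ the set of patterns of period $n$ with $a$ balls such that $f(i)\le i+a+b$ for all $i$. The \emph{defect} of a pattern is $\ep(f):=an-\ell(f)$.
\end{dfn}

For $i\in[n]$ write $f(i)=\pi(i)+n\lambda_i$, where $\pi$ is a permutation of $[n]$, and put $S_s:=\#\{i:\lambda_i\ge s\}$ for $s\ge1$. Then $\sum_sS_s=a$ and $\sum_{i<j}|\lambda_i-\lambda_j|=\sum_sS_s(n-S_s)$. Hence Shi's formula reads
\begin{equation}\label{eq:shi}
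\ep(f)=\sum_{s\ge1}S_s^2-\sum_{i<j,\ \pi(i)>\pi(j)}\pm1,
\end{equation}
where the sign is $+$ if $\lambda_i\ge\lambda_j$ and $-$ otherwise.

\subsection{Embedding into the affine flag variety}
The following construction is the one of \cite[Section~6]{FLP23}; it does not use any divisibility.

\begin{prop}\label{prop:flags}
The variety $Y(n,m,q)$ is isomorphic to the union of the Schubert cells labeled by $\cB(n,q,m-q)$ in the affine flag variety $\eF_n$. In particular, this set is a lower ideal for the Bruhat order, and the irreducible components of $Y(n,m,q)$ are the Schubert varieties of its maximal elements $f$, of dimension $\ell(f)$.
\end{prop}

\begin{proof}
Put $V_i:={\rm span}\{t^j:j\le i\}\subset\bC[t,t^{-1}]$. The points of $\eF_n$ are the chains $L_i\subset L_{i+1}$ with $L_{i+n}=t^nL_i$ such that $V_{i-N}\subset L_i\subset V_{i+N}$ and $\dim L_i/V_{i-N}=N$ for large $N$. The Iwahori group fixes the chain $(V_i)$. Its orbits can be labeled by the affine permutations $f$ with $q$ balls: the orbit of $f$ passes through the chain $L_i={\rm span}\{t^{f(j)-q}:j\le i\}$ and is an affine space of dimension $\ell(f)$. The closure order is the Bruhat order \cite{Kum02}.

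The assignment $v^{(i)}_j\mapsto t^{i+m-q+1-j}$ identifies $U_m$ with the spaces $V_{i+m-q}/V_{i-q}$ and the maps induced by the inclusions. So $Y(n,m,q)$ is the closed subvariety of $\eF_n$ given by $V_{i-q}\subset L_i\subset V_{i+m-q}$. It is stable under the Iwahori group, and it contains the chain attached to $f$ if and only if $j\le f(j)\le j+m$ for all $j$.
\end{proof}

It follows that the components are normal and Cohen--Macaulay, have rational singularities and admit Bott--Samelson desingularizations \cite{Kum02}. Inversion of affine permutations, followed by a shift, gives a length preserving isomorphism of posets $\cB(n,a,b)\simeq\cB(n,b,a)$. So in Theorems~\ref{trm:1} and~\ref{trm:2} we may assume $q=a\le b$.

\subsection{Arcs and irreducible components}
The \emph{arcs} of a pattern $f$ are the intervals $\alpha=[i,f(i)]$. We write $s(\alpha)=i$, $e(\alpha)=f(i)$ and $h(\alpha)=f(i)-i$ for the start, the end and the height. The \emph{class} of an arc is the set of its translates by $n\bZ$. A \emph{gap} is an element of $\bZ+\frac12$, and an arc \emph{covers} the gaps it contains.

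Let $\out(\alpha)$ be the number of arcs strictly containing $\alpha$, and $\inn(\alpha)$ the number of arcs strictly contained in $\alpha$. Thus $\ell(f)$ is the sum of $\out(\alpha)$ over the classes, and also the sum of $\inn(\alpha)$. An arc is \emph{outer} if $\out(\alpha)=0$ and \emph{trivial} if $h(\alpha)=0$. For $f\in\cB(n,a,b)$ an arc is \emph{full} if $h(\alpha)=a+b$.

For any affine permutation with $a$ balls and any gaps $g,g'$ we have
\begin{equation}\label{eq:flux}
\#\{i<g:f(i)>g'\}-\#\{i>g:f(i)<g'\}=a+g-g'.
\end{equation}
Indeed, the difference of the two sides does not change when $g$ or $g'$ increases by one, and its average over $g=g'$ in a period is zero. The numbers $\out$ and $\inn$ make sense for any affine permutation, as numbers of inversions, and \eqref{eq:flux} gives
\begin{equation}\label{eq:height}
h(\alpha)=a+\inn(\alpha)-\out(\alpha).
\end{equation}

\begin{lem}\label{lem:degrees}
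In a pattern with $a$ balls every gap is covered by exactly $a$ arcs. An affine permutation with $a$ balls belongs to $\cB(n,a,b)$ if and only if $\out(\alpha)\le a$ and $\inn(\alpha)\le b$ for all $\alpha$. In this case $\out(\alpha)=a$ exactly for the trivial arcs.
\end{lem}

\begin{proof}
The first claim is \eqref{eq:flux} with $g=g'$. The two inequalities imply $0\le h(\alpha)\le a+b$ by \eqref{eq:height}. Conversely, let $f\in\cB(n,a,b)$. The arcs containing a nontrivial arc $\alpha$, including $\alpha$, cover $s(\alpha)+\frac12$, so $\out(\alpha)<a$. For a trivial arc $\out(\alpha)=a$ by \eqref{eq:height}. Finally, $\alpha$ lies in an outer arc $\beta$, and $\inn(\alpha)\le\inn(\beta)=h(\beta)-a\le b$.
\end{proof}

\begin{dfn}
A pair $(\alpha,\beta)$ of arcs from different classes is \emph{linked} if $s(\alpha)<s(\beta)\le e(\alpha)<e(\beta)$. Its \emph{span} is $e(\beta)-s(\alpha)$.
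\end{dfn}

For arcs $\alpha,\beta$ from different classes, the spans of the linked pairs formed by $\alpha$ and a translate of $\beta$, in this order, are exactly the integers $U$ with
\begin{equation}\label{eq:span}
U\equiv e(\beta)-s(\alpha)\pmod n,\qquad \max\big(h(\alpha),h(\beta)\big)<U\le h(\alpha)+h(\beta).
\end{equation}

\begin{lem}\label{lem:maximal}
Let $m=a+b$. A pattern $f\in\cB(n,a,b)$ is maximal if and only if all its linked pairs have span greater than $m$. Trivial and full arcs never occur in a linked pair of span at most $m$. If $f\le f'$ in $\cB(n,a,b)$, then every full arc of $f$ is an arc of $f'$.
\end{lem}

\begin{proof}
Since $\cB(n,a,b)$ is a lower ideal, its order is generated by the exchanges which stay inside it. An exchange at $i<j$ with $f(i)<f(j)$ produces the arcs $[i,f(j)]$ and $[j,f(i)]$. So it stays inside exactly when the original arcs are linked with span at most $m$. By \eqref{eq:span} such arcs are neither trivial nor full.
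\end{proof}

\begin{example}
In $\cB(4,2,3)$ the patterns with heights $(5,3,0,0)$ and $(4,0,4,0)$ are both maximal. They give components of $Y(4,5,2)$ of dimensions $5$ and $4$.
\end{example}

\section{Removing arcs}\label{sec:removal}
\subsection{Deletion}
Let $C$ be the union of $u$ classes of arcs of $f$. Delete their starts from the source of $f$ and their ends from the target, and identify the remaining sets with $\bZ$ preserving the order. This gives an affine permutation $f\setminus C$ of period $n-u$. It is defined up to adding a constant, which we fix by prescribing the number of balls. Its inversions are the inversions of $f$ which do not involve $C$. For $u=n$ we get the empty pattern, with length and defect zero.

\begin{lem}\label{lem:delete}
Let $f\in\cB(n,a,b)$ and let $C$ consist of $u$ classes of outer arcs. Assume that every gap is covered by at least $w$ arcs of $C$. Then $f':=f\setminus C$, normalized to have $a-w$ balls, lies in $\cB(n-u,a-w,b)$, and $\ell(f)\le\ell(f')+ub$.
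\end{lem}

\begin{proof}
The arcs strictly containing an arc $\alpha$ cover $s(\alpha)-\frac12$, so at most $a-w$ of them are not in $C$. The numbers $\inn(\alpha)$ do not increase. Now apply Lemma~\ref{lem:degrees}. Each deleted class takes part in at most $b$ inversions.
\end{proof}

\subsection{Greedy cycles}
Let $f$ be a pattern with $a\ge1$ balls. For a gap $g$ let $\alpha(g)$ be the arc with the largest end among those covering $g$, and put $\Phi(g):=e(\alpha(g))+\frac12$. The map $\Phi$ is nondecreasing, commutes with the translation by $n$, and satisfies $\Phi(g)>g$.

Choose a periodic orbit of $\Phi$ modulo $n$, say with $u$ elements. List its preimage as an increasing sequence $(g_j)_{j\in\bZ}$, so that $g_{j+u}=g_j+n$. The map $\Phi$ permutes this set and preserves its order. Hence $\Phi(g_j)=g_{j+w}$ for some $w\ge1$.

\begin{dfn}
The set $C$ of the arcs $\alpha_j:=\alpha(g_j)$ is a \emph{greedy cycle of type} $(u,w)$. The $g_j$ are its \emph{test gaps}.
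\end{dfn}

The set $C$ consists of $u$ classes of outer arcs. It has the following properties.
\begin{enumerate}[label=(G\arabic*)]
\item Every arc covers at most $w$ test gaps, because an arc covering $g_j$ ends before $g_{j+w}$.
\item The test gaps covered by $\alpha_j$ are $g_j,\dots,g_{j+w-1}$. So each test gap is covered by exactly $w$ arcs of $C$, and $w\le a$.
\item Every gap is covered by at least $w$ arcs of $C$. Indeed, $\alpha_{j-w+1},\dots,\alpha_j$ cover all gaps $g$ with $g_j\le g<g_{j+1}$.
\item If all heights are at most $m$, then $\Phi(g)\le g+m$. Since $\Phi^u(g_0)=g_0+wn$, we get $u/w\ge n/m$.
\end{enumerate}

\begin{prop}\label{prop:greedy}
Let $f$ be a pattern with $a\ge1$ balls, let $C$ be a greedy cycle of type $(u,w)$, and let $f':=f\setminus C$ have $a-w$ balls. If $w=a$, then $\ep(f)\ge ua$. If $w<a$, then there is a pattern $f''$ with $a-w-1$ balls such that
\[
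\ep(f)\ge u(2a-w)+\ep(f'').
\]
Every greedy cycle of $f'$ or of $f''$ has type $(u',w')$ with $u'/w'\ge u/w$.
\end{prop}

\begin{proof}
Put $n':=n-u$. If $w=a$, then $\ell(f)\le an'$, because the arcs of $C$ are outer. So $\ep(f)\ge ua$. From now on let $w<a$.

We first transport the test gaps to $f'$. A test gap $g_j$ cuts the source of $f'$ at some gap $g'_j$ and the target at some gap $g''_j$. By (G2), the left hand side of \eqref{eq:flux} for $f'$, $g'_j$ and $g''_j$ equals $a-w$. Hence $g'_j=g''_j$, and an arc of $f'$ covers $g'_j$ if and only if the corresponding arc of $f$ covers $g_j$. We have $g'_{j+u}=g'_j+n'$.

For an arc $\alpha\notin C$ let $k(\alpha)$ be the number of test gaps it covers, and let $\out_C(\alpha)$ be the number of arcs of $C$ containing it. We claim that
\[
\out_C(\alpha)\le w+1-k(\alpha).
\]
For $k(\alpha)\ge1$ this follows from (G2). If $\alpha$ lies between $g_j$ and $g_{j+1}$, then only $\alpha_{j-w+1},\dots,\alpha_{j+1}$ can contain it, so the claim holds for $k(\alpha)=0$ too.

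If $\alpha$ becomes trivial in $f'$, the inequality is strict. Indeed, then $k(\alpha)=0$, and $\alpha$ lies in $a-w$ arcs outside $C$, so $\out_C(\alpha)\le w$. The sum of $k(\alpha)$ over the classes outside $C$ is $u(a-w)$. Denoting by $z$ the number of trivial classes of $f'$, we obtain
\begin{equation}\label{eq:count}
\ell(f)\le\ell(f')+(w+1)n'-u(a-w)-z.
\end{equation}

Define $f''$ by replacing each nontrivial arc $[i,f'(i)]$ with $[i^+,f'(i)]$, where $i^+$ is the next start of a nontrivial arc after $i$. We have $i^+\le f'(i)$, since $f'(i)$ is itself such a start. The sum of the heights over a period drops by $n'$, so $f''$ is a pattern with $a-w-1$ balls. The inversions among the modified arcs are unchanged, and each trivial arc of $f'$ now lies in one arc fewer. Thus $\ell(f'')=\ell(f')-z$. By \eqref{eq:count},
\[
\ep(f)\ge an-\big((a-w-1)n'-\ep(f'')\big)-(w+1)n'+u(a-w)=u(2a-w)+\ep(f'').
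\]

Finally, each arc of $f'$ or $f''$ covers $g'_j$ for at most $w$ indices $j$. Take a greedy cycle of type $(u',w')$ of one of these patterns, and count, per period, the pairs consisting of one of its arcs and an index $j$ such that the arc covers $g'_j$. There are at most $u'w$ such pairs, and at least $uw'$ by (G3).
\end{proof}

For $\omega\ge1$ and $j\in\bZ$ put $\mu_\omega(j):=\lfloor j/\omega\rfloor+\lceil j/\omega\rceil$, and let
\[
B_\omega(a):=\mu_\omega(1)+\dots+\mu_\omega(a),\qquad B_\omega(0)=B_\omega(-1):=0.
\]
The nondecreasing sequence $\mu_\omega(1),\mu_\omega(2),\dots$ contains each positive odd number $\omega-1$ times and each positive even number once.

\begin{cor}\label{cor:base}
Let $f$ be a pattern with $a\ge1$ balls and a greedy cycle of type $(u,w)$.
\begin{enumerate}[label=(\roman*)]
\item If $u/w>r-1$ for an integer $r\ge2$, then $2u\ge r(w+1)$ and
\[
\ep(f)\ge u(2a-w)+r\tbinom{a-w}2\ge r\tbinom{a+1}2.
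\]
\item If $u/w>1/\omega$, then $\ep(f)\ge B_\omega(a)$. In particular, this holds if all heights are less than $\omega n$.
\end{enumerate}
\end{cor}

\begin{proof}
We use induction on $a$. By Proposition~\ref{prop:greedy} both hypotheses pass to $f''$ when it has at least one ball. A pattern without balls has defect zero.

(i) We have $2u-r(w+1)\ge2(r-1)w+2-r(w+1)=(r-2)(w-1)\ge0$. The first bound for $\ep(f)$ follows by induction, and the second from the identity $\binom{a+1}2-\binom{a-w}2=\frac12(w+1)(2a-w)$.

(ii) It suffices to show that $B_\omega(a)-B_\omega(a-w-1)\le u(2a-w)$. As $\mu_\omega$ is an odd function, the left hand side is the sum of $\mu_\omega(j)$ over the $2a-w$ integers $j\in[w+1-a,a]$. This range is symmetric under $j\mapsto w+1-j$. The inequality $\lfloor x\rfloor+\lceil y\rceil\le\lceil x+y\rceil$ gives
\[
\mu_\omega(j)+\mu_\omega(w+1-j)\le2\lceil(w+1)/\omega\rceil\le2u,
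\]
because $w+1\le u\omega$. The last assertion follows from (G4).
\end{proof}

\section{The dimension}\label{sec:dimension}
In this section $1\le a\le b$ and $m=a+b$. By Proposition~\ref{prop:flags} we have to find the largest length in $\cB(n,a,b)$.

\subsection{The case $n>m$}\label{sec:long}
For $0\le s\le m$ put $x:=\max(s-b,0)$ and $z:=\max(s-a,0)$. The \emph{block} of size $s$ is the permutation $\sigma_s$ of $[s]$ given by
\[
\sigma_s(i)=\begin{cases}i+b,& i\le x,\\ s+1-i,& x<i\le s-z,\\ i-a,& i>s-z.\end{cases}
\]
It satisfies $-a\le\sigma_s(i)-i\le b$, and it has $\binom s2-\binom x2-\binom z2=g(s)$ inversions.

Given a composition $n=s_1+\dots+s_r$ with parts at most $m$, concatenate the corresponding blocks, extend periodically and add $a$. This gives a pattern
\[
f_{s_1,\dots,s_r}\in\cB(n,a,b)\qquad\text{of length}\qquad g(s_1)+\dots+g(s_r).
\]

For integers $r\ge1$ and $0\le\gamma\le a$ put
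\[
\kappa(\gamma):=(a-\gamma)(b-\gamma)-\tbinom{\gamma+1}2,\qquad G_r(\gamma):=\gamma n+r\kappa(\gamma).
\]
Then $G_r(\gamma+1)-G_r(\gamma)=n-r(m-\gamma)$. So $G_r$ is quadratic with second difference $r$. It attains its minimum at $\gamma_r$, the least $\gamma\in[0,a]$ with $r(m-\gamma)\le n$; if there is no such $\gamma$, then $\gamma_r:=a$. The sequence $\gamma_r$ is nondecreasing, and $\gamma_1=0$.

\begin{lem}\label{lem:blocks}
For every $r\ge1$ there is a partition of $n$ with parts $s_j\le m$ such that $\sum_jg(s_j)\ge G_r(\gamma_r)$.
\end{lem}

\begin{proof}
For $0\le\gamma\le a$ we have $g(m-\gamma)=ab-\binom{\gamma+1}2$. Hence $g(s)=\gamma s+\kappa(\gamma)$ for $s=m-\gamma$, and also for $s=m-\gamma+1$ if $\gamma\ge1$. The increments of $g$ are at most $a$, so $g(s)\ge as+\kappa(a)$ for $0\le s\le b$.

If $n\ge rm$, take $r$ parts $m$ and complete with parts $1$. If $rb\le n<rm$, take $r$ parts from $\{m-\gamma_r,m-\gamma_r+1\}$. If $n<rb$, take $r$ parts of size at most $b$, allowing zeros.
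\end{proof}

\begin{proof}[Proof of Theorem~\ref{trm:1}(ii)]
By Lemma~\ref{lem:blocks} it remains to show that every $f\in\cB(n,a,b)$ satisfies $\ell(f)\le G_r(\gamma_r)$ for some $r$.

Put $f_0:=f$ and $a_0:=a$. As long as $a_{i-1}>0$, choose a greedy cycle of $f_{i-1}$, of type $(u_i,w_i)$, and delete it. This gives a pattern $f_i$ with $a_i:=a_{i-1}-w_i$ balls. By (G4) and Proposition~\ref{prop:greedy}, the ratios $\rho_i:=u_i/w_i$ satisfy $1<\rho_1\le\rho_2\le\cdots$. Put $T_i:=u_1+\dots+u_i$. By (G3) and Lemma~\ref{lem:delete} we have $\ell(f)\le bT_i+\ell(f_i)$, that is,
\begin{equation}\label{eq:peel}
\ell(f)\le a_in+(b-a_i)T_i-\ep(f_i).
\end{equation}

Let $A_r$ be the number of balls left after deleting all the cycles with $\rho_i\le r$. Then $A_1=a>\gamma_1$, and $A_r=0$ for large $r$. Let $r\ge2$ be the least integer with $A_r\le\gamma_r$. Thus $A_{r-1}>\gamma_{r-1}$.

\emph{Case 1: $A_{r-1}\le\gamma_r$.} Put $\gamma:=A_{r-1}$ and let $i$ be the index with $a_i=\gamma$. Then $T_i\le(r-1)(a-\gamma)$ and $\rho_{i+1}>r-1$. By \eqref{eq:peel} and Corollary~\ref{cor:base}(i), $\ell(f)\le H(\gamma)$, where
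\[
H(\gamma):=G_{r-1}(\gamma)-\tbinom{\gamma+1}2=G_r(\gamma)-(a-\gamma)(b-\gamma).
\]
The function $H$ has second difference $r-2\ge0$, and $\gamma_{r-1}\le\gamma\le\gamma_r$. Therefore
\[
\ell(f)\le\max\big(H(\gamma_{r-1}),H(\gamma_r)\big)\le\max\big(G_{r-1}(\gamma_{r-1}),G_r(\gamma_r)\big).
\]

\emph{Case 2: $A_r\le\gamma_r<A_{r-1}$.} There is an index $i$ with $r-1<\rho_i\le r$ and $a_i\le\gamma_r\le a_{i-1}$. Write $u=u_i$, $w=w_i$ and $\eta:=rw-u$, so that $0\le\eta\le w-1$.

We have $T_i\le r(a-a_i)-\eta$ and $b-a_i\ge w$. Corollary~\ref{cor:base}(i) gives $\ep(f_i)\ge r\binom{a_i+1}2$, which is also true if $a_i=0$. So \eqref{eq:peel} gives
\begin{equation}\label{eq:after}
\ell(f)\le G_r(a_i)-\eta w.
\end{equation}

Next, $T_{i-1}\le r(a-a_{i-1})$. By the first bound of Corollary~\ref{cor:base}(i),
\[
\ep(f_{i-1})-r\tbinom{a_{i-1}+1}2\ge(2a_{i-1}-w)\Big(u-\frac{r(w+1)}2\Big)\ge w\Big(\frac{r(w-1)}2-\eta\Big).
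\]
So \eqref{eq:peel} for the index $i-1$ gives
\begin{equation}\label{eq:before}
\ell(f)\le G_r(a_{i-1})-w\Big(\frac{r(w-1)}2-\eta\Big).
\end{equation}

Put $t:=a_{i-1}-\gamma_r\in[0,w]$. Since $G_r$ is quadratic,
\[
\frac tw\,G_r(a_i)+\frac{w-t}w\,G_r(a_{i-1})=G_r(\gamma_r)+\frac{rt(w-t)}2.
\]
Adding \eqref{eq:after} and \eqref{eq:before} with these weights, we get
\[
\ell(f)-G_r(\gamma_r)\le\eta(w-2t)-\frac r2(w-t)(w-1-t).
\]
If $2t\ge w$, the right hand side is clearly nonpositive. If $2t<w$, it is at most
\[
(w-1)(w-2t)-(w-t)(w-1-t)=t-t^2\le0.\qedhere
\]
\end{proof}

\subsection{The case $n\le m$}\label{sec:short}
Write $m=pn+c$ with $p\ge1$ and $0\le c<n$. The last sequence in Theorem~\ref{trm:1}(i) is $t_j:=\max(j,2j-1-c)$, $j\ge1$. We denote by $E(a)$ the sum of the $a$ smallest terms of the list; as a function it depends only on $p$ and $c$.

Choosing the first $S_1$ terms of $(t_j)$ and the first $S_2,\dots,S_p$ terms of the other sequences, we see that
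\begin{equation}\label{eq:E}
E(a)=\min_{S_1+\dots+S_p=a}\big(S_1^2+\dots+S_p^2-\theta(S_1)\big),\qquad\theta(S):=\sum_{i=0}^{S-1}\min(i,c),
\end{equation}
where the $S_s$ are nonnegative integers. Let
\[
\nu:=c+1+(p-1)\lfloor(c+3)/2\rfloor
\]
be the number of terms of the list which are at most $c+2$.

\begin{lem}\label{lem:E}
\begin{enumerate}[label=(\roman*)]
\item We have $E(a)\le B_p(a)$.
\item If $a\le\nu$, then $E(a)=B_{p+1}(a)$.
\item If $a>\nu$, then $n\ge c+3$ and $E(a)\le E(a-p)+2a-p-c$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Since $t_j\le2j-1$, the $j$-th smallest term of the list is at most $2\lceil j/p\rceil-1\le\mu_p(j)$.

(ii) The sequence $\mu_{p+1}$ is the sorted list obtained on replacing $(t_j)$ by $1,2,3,\dots$. The first $\nu$ terms of the two sorted lists agree.

(iii) We have $pn+c\ge2a\ge2\nu+2\ge p(c+2)+c+2$, so $n>c+2$. Exactly $\nu-p$ terms of the list are at most $c$. Hence a minimizer $S$ for $E(a-p)$ has $S_1\ge c$. Adding one to each $S_s$ increases the expression in \eqref{eq:E} by $2a-p-c$.
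\end{proof}

\begin{proof}[Proof of Theorem~\ref{trm:1}(i)]
We first show, by induction on $a$, that $\ep(f)\ge E(a)$ for all $f\in\cB(n,a,b)$. All heights are less than $(p+1)n$. So for $a\le\nu$ the claim follows from Corollary~\ref{cor:base}(ii) and Lemma~\ref{lem:E}(ii).

Let $a>\nu$. If all heights are less than $pn$, then $\ep(f)\ge B_p(a)\ge E(a)$. Otherwise there is an outer arc of height at least $pn$, and its class covers every gap at least $p$ times. Deleting this class gives $f'\in\cB(n-1,a-p,b)$ with $\ell(f)\le\ell(f')+b$, by Lemma~\ref{lem:delete}. Here $m-p=p(n-1)+c$ and $c<n-1$, so $f'$ has the same parameters $p$ and $c$. By induction and Lemma~\ref{lem:E}(iii),
\[
\ep(f)\ge an-b-(a-p)(n-1)+\ep(f')\ge2a-p-c+E(a-p)\ge E(a).
\]

It remains to construct a pattern of defect $E(a)$. For $c=0$ write $a=kp+j$ with $0\le j<p$. Take $k$ heights $pn$, one height $jn$ and the other heights zero, and apply \eqref{eq:shi}.

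Let $c\ge1$. Among the minimizers in \eqref{eq:E} with $S_1\ge1$, choose one with $S_1$ as small as possible and $S_2\ge\dots\ge S_p$. Put
\[
y:=\min(S_1,c),\qquad x:=S_1-y,\qquad z:=n-S_1.
\]
For $s\ge2$ minimality gives $2S_s-1\le t_{S_1+1}$. If $x=0$, this says $2S_s\le S_1+2$, so $S_s\le S_1$; also $z>0$. If $x\ge1$, the choice of $S_1$ gives in addition $t_{S_1}<2S_s+1$. The two inequalities read
\begin{equation}\label{eq:S}
c-1\le2(S_s-x)\le c+2\qquad(2\le s\le p).
\end{equation}
In this case $pn+c\ge2a\ge p(2x+c-1)+c+1$. Hence $2x+c\le n$, that is, $z\ge x$.

In all cases $n\ge S_1\ge S_2\ge\dots\ge S_p\ge x$. So there are integers $p\ge k_1\ge\dots\ge k_y\ge1$ with $\#\{j:k_j\ge s\}=S_s-x$ for $1\le s\le p$. Define
\begin{equation}\label{eq:top}
\begin{aligned}
f_*(i)&=i+y+pn&&(1\le i\le x),\\
f_*(x+j)&=y+1-j+k_jn&&(1\le j\le y),\\
f_*(i)&=i&&(x+y<i\le n).
\end{aligned}
\end{equation}
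All heights lie in $[0,m]$, so $f_*\in\cB(n,a,b)$. The permutation $\pi$ has $xy+\binom y2=\theta(S_1)$ inversions, all counted with the sign $+$ in \eqref{eq:shi}. Thus $\ep(f_*)=E(a)$.
\end{proof}

\section{Two equidimensional series}\label{sec:series}
In this section $a=q$ and $b=m-q$, in either order.

\begin{lem}\label{lem:extreme}
If $n\ge2$, every maximal element of $\cB(n,a,b)$ has a trivial or a full arc.
\end{lem}

\begin{proof}
There is an $i$ with $f(i)<f(i+1)$. If the arc starting at $i$ is not trivial and the arc starting at $i+1$ is not full, then they are linked with span at most $m$.
\end{proof}

\subsection{The series $m=\omega n$}
The following statement is a consequence of \cite{HN02}. We include a short proof.

\begin{prop}\label{prop:HN}
If $n$ divides $m$, then $Y(n,m,q)$ is equidimensional.
\end{prop}

\begin{proof}
Let $m=\omega n$. A trivial or full arc has $f(i)\equiv i\pmod n$. Remove this residue class from $\bZ$ and renumber. The bounds on the heights and the criterion of Lemma~\ref{lem:maximal} only compare starts and ends with each other and with their translates by $\omega$ periods. So a maximal pattern gives a maximal pattern of period $n-1$, for the bound $\omega(n-1)$.

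By Lemma~\ref{lem:extreme} and induction, all heights of a maximal pattern are multiples of $n$, and all but at most one of them are $0$ or $m$. This determines the heights up to order, and \eqref{eq:shi} determines the length.
\end{proof}

\subsection{The series $m=\omega n-1$}
\begin{proof}[Proof of Theorem~\ref{trm:3}]
Consider the ordered sequence of symbols
\[
\dots<\mathsf s_i<\mathsf e_i<\mathsf s_{i+1}<\mathsf e_{i+1}<\cdots,
\]
and let $\tau$ be the shift of indices by $n$. We view an arc as the pair of symbols $(\mathsf s,\mathsf e)=(\mathsf s_i,\mathsf e_{f(i)})$. Its height lies in $[0,m]$ if and only if
\[
\tau^{\mu-1}\mathsf s<\mathsf e<\tau^\mu\mathsf s\qquad\text{for some }\mu\in[\omega].
\]
We call $\mu$ the \emph{label} of the arc. Two arcs $(\mathsf s,\mathsf e)$ and $(\mathsf s',\mathsf e')$ from different classes are linked with span at most $m$ if and only if $\mathsf s<\mathsf s'<\mathsf e<\mathsf e'<\tau^\omega\mathsf s$. All these conditions involve only the order of the symbols and $\tau$.

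Modulo $\tau$, the symbols are $2n$ points on a circle, and the classes of arcs are $n$ labeled chords. A trivial arc is a chord joining the neighbors $\mathsf s_i,\mathsf e_i$, with label $1$. A full arc is a chord joining the neighbors $\mathsf e_{i-1},\mathsf s_i$, with label $\omega$.

For $n\ge2$, erasing such a chord and its endpoints leaves an alternating sequence of symbols. We obtain a pattern of period $n-1$ with heights less than $\omega(n-1)$, and the other labels are unchanged. By Lemma~\ref{lem:maximal}, the new pattern is maximal if and only if the old one is. Conversely, such a chord can be inserted between any two neighboring symbols.

Erasing a trivial class replaces $(a,b,\ell)$ by $(a,b-\omega,\ell-a)$. Erasing a full class replaces it by $(a-\omega,b,\ell-b)$: the arcs of the class cover each remaining gap $\omega$ times, and they have $\out=0$ and $\inn=b$. In both cases $ab-\omega\ell$ and the residue of $a$ modulo $\omega$ are preserved.

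By Lemma~\ref{lem:extreme}, a maximal pattern can be reduced in this way to period one. There $(a,b,\ell)=(j,\omega-1-j,0)$, and the remaining chord, which we call the root, has label $j+1$. Hence $ab-\omega\ell(f)=j(\omega-1-j)$ for every maximal $f$. This proves equidimensionality and the dimension formula. Note that exactly $k$ of the erased chords were full.

The reduction also shows that the chords do not cross. They cut the disc into $n+1$ regions, which are the vertices of a tree whose edges are the chords. Color a region black if it meets the circle in segments from some $\mathsf s_i$ to $\mathsf e_i$, and white otherwise. Erasing a trivial chord removes a black leaf, and erasing a full chord removes a white leaf. So there are $k+1$ white regions and $n-k$ black ones. A chord other than the root has label $1$ if its vertex farther from the root is black, and label $\omega$ if that vertex is white.

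Conversely, take a noncrossing matching with $k+1$ white regions, choose any chord as the root, and assign the labels by this rule. The tree is obtained from the root by attaching leaves, so the result is a maximal element of $\cB(n,a,b)$.

The number of noncrossing matchings with $k+1$ white regions is the Narayana number $\frac1n\binom nk\binom n{k+1}$ \cite{Kre72}. It remains to count the different labelings of one matching. For $\omega=1$ there is only one. For $0<j<\omega-1$ the labeling determines the root, so there are $n$. Let $\omega>1$ and $j=0$. Orient the edges with label $1$ from white to black, and those with label $\omega$ from black to white. Then all edges point away from the white vertex of the root. So the labelings correspond to the $k+1$ white vertices. In the same way, for $j=\omega-1>0$ they correspond to the $n-k$ black vertices.
\end{proof}

\section{Equidimensionality}\label{sec:equidim}
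We now prove Theorem~\ref{trm:2}, with $1\le a\le b$ and $m=a+b$. Case (i) of the theorem is covered by Section~\ref{sec:series}. So we assume $c\ge1$ and $d\ge1$, and put $\omega:=p+1$. Then $m+1=\omega n-d$. By Lemma~\ref{lem:maximal}, a pattern is maximal if and only if all its linked pairs have span at least $\omega n-d$.

\subsection{The case $n>m$}
Here $p=0$ and $n\ge m+2$.

Let first $a=1$. The nontrivial arcs of a pattern are consecutive, and their heights form a cyclic composition of $n$ into $T$ parts of size at most $m$. The length is $n-T$, and the least possible $T$ is $r:=\lceil n/m\rceil\ge2$. The pattern is maximal if and only if any two neighboring parts have sum at least $m+1$. This forces $2n\ge T(m+1)$. Conversely, if $T\ge r$ satisfies this inequality, the arcs with endpoints $\lfloor in/T\rfloor$, $i\in\bZ$, form a maximal pattern.

So the variety is equidimensional if and only if $2n<(r+1)(m+1)$. Recall that $n>(r-1)m$ and $m\ge2$. For $r=2$ the condition is $3d<n$, and conversely $3d<n$ forces $r=2$. For $r=3$ it is $n=2m+1$, for $r=4$ it is $(n,m)=(7,2)$, and for $r\ge5$ it never holds. This agrees with Theorem~\ref{trm:2}.

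Let now $a\ge2$. We have to find two maximal patterns of different lengths.

\begin{lem}\label{lem:blockmax}
If $r\ge2$ and $s_i+s_{i+1}>m$ for all $i\in\bZ/r\bZ$, then $f_{s_1,\dots,s_r}$ is maximal.
\end{lem}

\begin{proof}
The arcs which are neither full nor trivial come from the middle line in the definition of $\sigma_s$. For a block occupying the positions $o+1,\dots,o+s$ they satisfy $s(\alpha)+e(\alpha)=2o+s+1+a$. So two such arcs in the same block are nested. If $(\alpha,\beta)$ is a linked pair of such arcs, its span is at least $(s(\beta)+e(\beta))-(s(\alpha)+e(\alpha))$. This is at least the sum of the sizes of two neighboring blocks.
\end{proof}

Let $s$ be the residue of $n$ modulo $m$. Complete both compositions in the appropriate row below by the same number of parts $m$, so that their sum is $n$. The last column is the second length minus the first.
\[
\begin{array}{l|l|l|l}
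s=0&(m,m)&(m-1,m-1,2)&-1\\
s=1&(m,m,1)&(m-1,m-1,3)&1\\
2\le s\le m-2&(m,s)&(m-1,s+1)&\min(s,a,m-s)-1\\
s=m-1,\ m\ge5&(m,m-1)&(m-2,m-2,3)&-2
\end{array}
\]
All these patterns are maximal by Lemma~\ref{lem:blockmax}, and the differences are nonzero.

There remains the case $a=b=2$, $n\equiv3\pmod4$, $n\ge7$. The pattern $f_{4,\dots,4,3}$ has length $n$. The pattern with heights $(4,1,4,0,4,0,\dots,4,0,1)$ has length $n-1$. It is maximal, because its arcs of height one are pairwise disjoint.

\subsection{The case $n<m$: sufficiency}
Let $f$ be maximal. A \emph{loop} is a nontrivial class whose height is divisible by $n$. The other nontrivial classes form cycles of length at least two of the permutation $f\bmod n$. If $\beta$ follows $\alpha$ in such a cycle, then $h(\alpha)+h(\beta)$ is a span by \eqref{eq:span}. Hence
\begin{equation}\label{eq:sum}
h(\alpha)+h(\beta)\ge\omega n-d>pn.
\end{equation}
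Moreover, $\max(h(\alpha),h(\beta))>pn$, since otherwise $pn$ would be a span for the pair $(\beta,\alpha)$.

Two loops of heights $jn\ge j'n$ give spans $jn+t$ and $jn+n-t$, for some $0<t<n$.

Assume $a\le p$. Then \eqref{eq:sum} excludes cycles. Two loops would give a span less than $(j+j')n\le pn$. So $f$ has one nontrivial class. All such patterns are rotations of each other, and the variety is equidimensional.

Assume now (iii) or (iv), so that $a\le2p+1$ and $2d<n$. We show that all linked pairs of $f$ have span at least $\omega n$. Then $f$ is also maximal in $\cB(n,a,\omega n-1-a)$, and by Theorem~\ref{trm:3} its length does not depend on $f$.

There is at most one loop, since two loops give a span at most $pn+n/2<\omega n-d$. By \eqref{eq:sum}, two disjoint pairs of consecutive classes would have total height greater than $(2p+1)n$. So there is at most one cycle, and it has length two or three. If there is no cycle, then there are no linked pairs.

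A cycle of length three contains two classes of height greater than $pn$. So $a=2p+1$, and the heights are $pn+t_1$, $pn+t_2$, $t_3$ with $t_i\ge1$ and $t_1+t_2+t_3=n$. By \eqref{eq:span}, the three pairs of consecutive classes give the spans $\omega n-t_i$. Hence $t_i\le d$ and $n\le3d$, which contradicts (iv).

Suppose that the cycle has length two. After a rotation it consists of
\[
\alpha=[0,pn+t],\qquad\beta=[t,in],\qquad 0<t<n,\quad i\ge1.
\]
The spans of the pairs formed by these two classes are multiples of $n$, so they are at least $\omega n$. It remains to consider a loop $\delta=[s,s+jn]$ with $0<s<n$ and $s\ne t$. We have $i+j\le p+1$, so $i,j\le p$.

If $s>t$, then $(\beta,\delta)$ gives the span $\max(i,j)n+s-t$, and $(\delta,\alpha)$ gives the span $\omega n-(s-t)$. So $n-d\le s-t\le d$, which is impossible. If $s<t$ and $i\ge2$, then $(\delta,\beta)$ gives the span $\max(i,j+1)n-s<pn$, which is also impossible.

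So $s<t$ and $i=1$. By \eqref{eq:span}, there are then no linked pairs between the classes of $\beta$ and $\delta$. The spans between $\alpha$ and $\delta$ exceed $pn+t$ and are congruent to $s$ or $t-s$ modulo $n$. Hence they exceed $\omega n$.

\subsection{The case $n<m$: necessity}
Assume that none of (i)--(iv) holds. We find a maximal pattern with defect greater than $E(a)$.

\begin{lem}
If $a\le\nu$, then such a pattern exists.
\end{lem}

\begin{proof}
It suffices to find a maximal $f$ with a linked pair of span less than $\omega n$. Indeed, such an $f$ is not maximal in $\cB(n,a,\omega n-1-a)$. So $\ep(f)>B_\omega(a)=E(a)$, by Corollary~\ref{cor:base}(ii) and Lemma~\ref{lem:E}(ii).

It also suffices to find any pattern with two full arcs whose starts differ by some $t\in[1,d]$. They are linked with span $m+t<\omega n$, and by Lemma~\ref{lem:maximal} they belong to every larger element of $\cB(n,a,b)$. In the constructions below, all unspecified classes are trivial.

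Let $p<a\le2p$, so that $2d\ge n$. Take the loops $[0,pn]$ and $[d,d+(a-p)n]$. All spans exceed $pn$ and are congruent to $\pm d$. So they are at least $\omega n-d$, and the pattern is maximal. The span $pn+d$ occurs.

In the remaining cases $a>2p$. Since $\nu=2p$ for $c=1$, we have $c\ge2$.

Let $a=2p+1$, so that $3d\ge n$. If $2c<n$, then $c\le d$, and we take the arcs $[0,m]$, $[c,c+m]$ and $[2c,n]$. If $2c\ge n$, then $d<c$. Write $n=t_1+t_2+t_3$ with $1\le t_i\le d$, and take the arcs
\[
[0,\,pn+t_1],\qquad[t_1,\,pn+t_1+t_2],\qquad[t_1+t_2,\,n].
\]
All spans exceed $pn$ and are congruent to $0$ or to some $-t_i$. So the pattern is maximal. The span $\omega n-t_2$ occurs.

Let $a\ge2p+2$. The arcs
\[
[1,1+m],\qquad[2,2+m],\qquad[c+1,n+2],\qquad[c+2,n+1]
\]
form a pattern with $2p+2$ balls and two adjacent full arcs. Adding $n$ to the height of a class adds one ball. Without exceeding $m$, we can do this $p-1$ times for each of the last two classes, and $p$ times for each of the $n-4$ trivial classes. This reaches every number of balls up to $pn$, and $a\le m/2\le pn$.
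\end{proof}

\begin{lem}
If $a>\nu$, then there is a maximal pattern of defect $E(a)+1$.
\end{lem}

\begin{proof}
We modify the pattern $f_*$ of \eqref{eq:top}, which is maximal since it has the largest length. Since $a>\nu$, we have $S_1\ge c+1$. So $y=c$ and $z\ge x\ge1$. Lemma~\ref{lem:E}(iii) gives $x+z=n-c\ge3$. Hence $z\ge2$ and $d\ge2$.

Let $c=1$. Take full arcs starting at $1,\dots,x-1$, the arc $[x,1+k_1n]$ and a loop of height $pn$ starting at $x+2$. Let the other classes be trivial. The spans between the second arc and the loop exceed $pn$ and are congruent to $2$ or $z$ modulo $n$. So they exceed $m=pn+1$, and the pattern is maximal. In \eqref{eq:shi} the numbers $S_s$ are those of $f_*$, and the sum over the inversions is $x-1$ instead of $x$.

Let $c\ge2$, and denote by $\beta_j$ the arc of $f_*$ starting at $x+j$, for $1\le j\le c$. Define $f$ by the following changes:
\begin{itemize}
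\item the full arc starting at $x$ is replaced by the full arc starting at $x+1$;
\item the trivial arc at $x+c+1$ is replaced by the trivial arc at $x+c$;
\item the start of $\beta_1$ moves to $x$ and the start of $\beta_c$ moves to $x+c+1$, while their ends are kept.
\end{itemize}
Then $f\in\cB(n,a,b)$, with the same numbers $S_s$. In \eqref{eq:shi}, the moved full arc loses its inversion with $\beta_1$ and gains one with the moved trivial arc, both with sign $+$. The moved trivial arc also forms an inversion with $\beta_c$, with sign $-$. So $\ep(f)=E(a)+1$.

Suppose that $f$ has a linked pair of span at most $m$. It consists of translates of two of the $\beta_j$. Their ends and the order of their starts are the same as in $f_*$. Since $f_*$ is maximal, there are two possibilities.

The first is that the pair is not linked in $f_*$. Then its second arc is a translate of $\beta_1$, whose new start is the end of a translate of $\beta_j$. So $j=c+1-x$, and the span is the sum of the two heights in $f$. It is at least
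\[
(k_1n+c-x)+(k_jn-j-1)=(k_1+k_j)n-2.
\]
We have $k_1=p$: this is clear for $p=1$, and otherwise $S_p>x$ by \eqref{eq:S}. So the span is at least $\omega n-2$. This exceeds $m$, because $d\ge2$.

The second is that the pair is linked in $f_*$ with span $m+1$, and its first arc is a translate of $\beta_c$. Let the second arc be a translate of $\beta_j$, where $j<c$. The congruence in \eqref{eq:span} gives $1-x-j\equiv c+1\pmod n$, so $j=z$. The upper bound in \eqref{eq:span} becomes
\[
pn+c+1\le(k_j+k_c-2)n+2c+2.
\]
As $c+1<n$, we get $k_j+k_c\ge p+2$, and so $k_c\ge2$. Thus $p\ge2$ and $S_2-x=c$. Now \eqref{eq:S} forces $c=2$. But then $z=j=1$, contradicting $z\ge2$.

Hence $f$ is maximal.
\end{proof}

This completes the proof of Theorem~\ref{trm:2}.

\end{document}
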